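\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tr}{{\mathrm{tr}\,}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\begin{document}
\title[A sharp criterion for $\alpha$-continuity]{A sharp criterion for the $\alpha$-continuity of one-dimensional quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every coupling constant, rotation number and phase, we decide whether the Sturmian Schr\"odinger operator has purely $\alpha$-continuous spectrum for some $\alpha>0$, and we find the best $\alpha$ up to factors depending only on the coupling. The property holds for all phases exactly when the rotation number has bounded density. It holds for almost all phases exactly when an explicit series converges, which is the case for almost every rotation number. For bounded density, the best $\alpha$ tends to one at weak coupling. The main tool is an exact formula for the periodic discriminants evaluated at the operator.
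\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Hausdorff continuity of the spectral measures of
$$
[H_{\lambda,\theta,\beta}u](j)=u(j+1)+u(j-1)+\lambda v(j)u(j),\qquad
v(j)=\chi_{[1-\theta,1)}(j\theta+\beta \bmod 1),
$$
on $\ell^2(\ZZ)$. The coupling $\lambda$ is real and non-zero, the rotation number $\theta\in(0,1)$ is irrational, and $\beta\in[0,1)$ is the phase. A measure is $\alpha$-continuous if it vanishes on sets of zero $\alpha$-dimensional Hausdorff measure. Let $\alpha_*(\lambda,\theta,\beta)$ be the supremum of those $\alpha\in(0,1]$ for which all spectral measures of $H_{\lambda,\theta,\beta}$ are $\alpha$-continuous, with $\alpha_*=0$ if there are none. Lower bounds on $\alpha_*$ give lower bounds on quantum transport \cite{l}.

The spectrum $\Sigma_{\lambda,\theta}$ of these Sturmian operators does not depend on $\beta$ and has Lebesgue measure zero \cite{bist}, and there are no eigenvalues \cite{dkl}. Let $a_n$ be the continued fraction coefficients of $\theta$ and $p_n/q_n$ its convergents. One says that $\theta$ has bounded density if $\limsup\frac1n\sum_{i\le n}a_i<\infty$. Such numbers form a null set. Following work on $\beta=0$ by Jitomirskaya and Last \cite{jl} and Damanik \cite{d}, Damanik, Killip and Lenz \cite{dkl} proved that bounded density implies $\alpha_*>0$ for every phase, and even uniform H\"older continuity. To our knowledge, no positive lower bound on $\alpha_*$ has been obtained outside this class.

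Later results for general $\theta$ mostly concern other quantities at large coupling. In that regime the dimensions of $\Sigma_{\lambda,\theta}$ were analyzed in \cite{lw,lqw}. For almost every $\theta$ the density of states is then not H\"older continuous \cite{m}, although it is exact-dimensional with positive dimension \cite{cq}. At every coupling, Jitomirskaya and Zhang \cite{jz} showed that the spectral measures have packing dimension one for exponentially Liouville $\theta$ and almost every $\beta$. At weak coupling, explicit lower bounds on $\alpha_*$ for the golden mean are in \cite{dg1}, and the dimension of the density of states tends to one if the $a_n$ are bounded \cite{dg2,lu}.

We give a necessary and sufficient condition for $\alpha_*>0$, valid for all parameters. Write $|x|_\TT$ for the distance from $x$ to $\ZZ$, define $\kappa>0$ by $2\sinh\kappa=|\lambda|$, and put
$$
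\ell_n=\min\big\{|j|:\ |\beta+j\theta|_\TT\le|q_n\theta|_\TT\big\},\qquad
\pi_n=e^{-2\kappa\ell_n/q_n}.
$$
Let $\xi_n\in\{0,1\}$ be independent random variables with $\PP(\xi_n=1)=\pi_n$. By the zero-one law,
\begin{equation}\label{rho}
\rho(\lambda,\theta,\beta)=\limsup_{n\to\infty}\frac1{\log q_n}\sum_{i\le n}a_{i+1}\xi_i
\end{equation}
is almost surely a constant in $[0,\infty]$.

\begin{theorem}\label{main}
For every $\lambda$ there are $c_\lambda,C_\lambda>0$ such that for all $\theta$ and $\beta$,
$$
\frac{c_\lambda}{1+\rho(\lambda,\theta,\beta)}\le\alpha_*(\lambda,\theta,\beta)\le\frac{C_\lambda}{1+\rho(\lambda,\theta,\beta)}.
$$
In particular, $\alpha_*>0$ if and only if $\rho<\infty$. Moreover, there is a Borel set $Z_{\lambda,\theta}$ of Hausdorff dimension zero whose spectral projection is non-zero whenever $\rho=\infty$, and is the identity if in addition $2\beta\notin\theta\ZZ+\ZZ$.
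\end{theorem}

\begin{coro}\label{allphases}
Fix $\lambda$. Then $\alpha_*>0$ for every $\beta$ if and only if $\theta$ has bounded density. For all other $\theta$ we have $\alpha_*=0$ at $\beta=0$, and the spectral measures are carried by $Z_{\lambda,\theta}$ for a dense $G_\delta$ set of phases.
\end{coro}

Thus the hypothesis of \cite{dkl} is necessary if all phases are required. For typical phases the condition is much weaker.

\begin{theorem}\label{ae}
Fix $\lambda$ and $\theta$. If for some $K\ge1$
\begin{equation}\label{series}
\sum_{n:\ a_{n+1}>K\log q_n}\frac1{a_{n+1}}<\infty,
\end{equation}
then $\alpha_*\ge c_\lambda/K$ for almost every $\beta$. If \eqref{series} fails for every $K$, then for almost every $\beta$ the spectral measures are carried by $Z_{\lambda,\theta}$. Almost every $\theta$ satisfies \eqref{series} with $K=1$.
\end{theorem}

\begin{coro}\label{everytheta}
For every $\theta$ there is a phase such that $\alpha_*\ge c_\lambda$ for all $\lambda$. Hence $\inf_\theta\dim_H\Sigma_{\lambda,\theta}>0$ for every $\lambda$.
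\end{coro}

Finally, within the class treated in \cite{dkl}, the exponent approaches its largest possible value at weak coupling.

\begin{theorem}\label{weak}
If $\theta$ has bounded density, then $\inf_\beta\alpha_*(\lambda,\theta,\beta)\to1$ as $\lambda\to0$.
\end{theorem}

\noindent{\it Remarks.}
\begin{enumerate}
\item Averaging over $\beta$ in Theorem \ref{ae} shows that, at every coupling, the density of states is $\alpha$-continuous for some $\alpha>0$ if \eqref{series} holds for some $K$, and is zero-dimensional otherwise. The second case occurs, for example, when $a_n\sim n\log n\log\log n$.
\item The condition $2\beta\notin\theta\ZZ+\ZZ$ cannot simply be dropped. Section 6 contains an example with $\beta=0$ which has both an $\alpha$-continuous and a zero-dimensional part.
\item We do not obtain the exact value of $\alpha_*$. Nor do we claim uniform H\"older continuity, which in view of \cite{m} cannot hold uniformly in $\beta$ for typical $\theta$ and large $\lambda$.
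\end{enumerate}

On the scale $q_n$ the potential is periodic apart from isolated defects. Such defects create eigenvalues in the gaps of the periodic spectrum \cite{bit,bbt}. At large coupling it is known that some bands shrink exponentially in $a_{n+1}$ \cite{lw}. The variable $\xi_n$ models the event that the energy lies near a defect eigenvalue of level $n$. The proof has three parts.
\begin{itemize}
\item Compute the $n$-th discriminant of the operator exactly.
\item Show that the defect levels of an energy govern both the growth of solutions and the size of the set of such energies.
\item Compare the defect events, under the spectral measure, with the $\xi_n$.
\end{itemize}
Sections 2, 3 and 4 carry out these steps, and Section 5 combines them to prove Theorem \ref{main}. Section 6 proves Theorem \ref{ae} and the corollaries, and Section 7 proves Theorem \ref{weak}.

\section{Singular windows of Sturmian potentials}

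We write $H$ and $\Sigma$ for the operator and its spectrum. The letters $c,C$ denote positive constants which depend only on $\lambda$ and may change from line to line. Levels $n$ are at least $2$. When $n$ is fixed we abbreviate $q=q_n$ and $a=a_{n+1}$. Put
$$
\omega=e^\kappa,\qquad\tau=2\cosh\kappa=\sqrt{\lambda^2+4},\qquad x_j=\beta+j\theta .
$$
Recall \cite{kh} that $q_n\theta-p_n=(-1)^n\eta_n$, where
\begin{equation}\label{cf}
\frac1{2q_{n+1}}<\eta_n<\frac1{q_{n+1}},\qquad |j\theta|_\TT\ge\eta_n\ \text{ for }0<|j|<q_{n+1}.
\end{equation}
Also $q_{n+2}\ge2q_n$, $\sum_{i\le n}q_i\le4q_n$ and $\log q_n\ge n/3$. The points $j\theta$, $0\le j<q_{n+1}$, cut the circle into arcs of lengths $\eta_n$ and $\eta_n+\eta_{n+1}$, so that $\ell_n<q_{n+1}$.

The standard words are $s_0=0$, $s_1=0^{a_1-1}1$, $s_{n+1}=s_n^{a_{n+1}}s_{n-1}$. The word $s_n$ has length $q_n$ and contains $p_n$ ones. The sequence $v$ contains $s_ns_n$ and has exactly $k+1$ factors of length $k$ \cite{lo}. The $q$ cyclic shifts of $s_n$ are distinct and have the same number of ones, so their prefixes of length $q-1$ are distinct. Consequently every factor of $v$ of length $q-1$ occurs in the periodic word $s_n^\infty$.

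Let $M_n(E)$ be the transfer matrix at energy $E$ over the potential $\lambda s_n$, and let $y_n=\tr M_n$. This is a monic polynomial of degree $q_n$. With $z_n=\tr(M_{n-1}M_n)$ one has \cite{bist}
\begin{equation}\label{fricke}
y_{n-1}^2+y_n^2+z_n^2-y_{n-1}y_nz_n=\lambda^2+4 .
\end{equation}

The sum of $v$ over $W=[t,t+q-1]$ is $\lfloor x_t+q\theta\rfloor-\lfloor x_t\rfloor$. It equals $p_n$ unless, modulo one,
\begin{equation}\label{sing}
x_t\in[-\eta_n,0)\quad(n\text{ even}),\qquad x_t\in[0,\eta_n)\quad(n\text{ odd}),
\end{equation}
in which case it equals $p_n+(-1)^n$. We then call $W$ a \emph{singular window} of level $n$; compare the singular words of \cite{ww}. By \eqref{cf}, distinct singular windows start at least $q_{n+1}$ apart, so they are disjoint. Let $(R_Wu)(j)=u(2t+q-1-j)$ for $j\in W$ and $(R_Wu)(j)=0$ otherwise. Let $(\Delta_qu)(j)=u(j+q)+u(j-q)$.

\begin{prop}\label{magic}
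With the sum taken over the singular windows of level $n$,
$$
Y_n:=y_n(H)=\Delta_{q_n}+(-1)^n\lambda\sum_WR_W .
$$
\end{prop}

\noindent{\it Proof.} For the periodic potential $\lambda s_n^\infty$, the left side is $\Delta_q$. This is the ``magic formula'' of \cite{dks}.

Expand the entry $H^k(i,j)$, $k\le q$, over paths which at each step either move to a neighbor or rest at a site $l$, collecting the factor $\lambda v(l)$. A path can rest at $l$ only if $|i-l|+|l-j|\le q-1$. If $|i-j|\ge q$ there is no such $l$, and $Y_n(i,j)=\Delta_q(i,j)$. Otherwise these sites form an interval $I$ centered at $(i+j)/2$.

If $i+j+q$ is even, $I$ has $q-1$ sites. Then $v$ agrees on $I$ with a translate of $s_n^\infty$, and $Y_n(i,j)=0$.

If $i+j+q$ is odd, $I$ has $q$ sites and $j$ is the mirror image of $i$ in $I$. Exactly one path rests at the last site $l$ of $I$. It has length $q$ and rests only once. So $Y_n(i,j)$ is $\lambda v(l)$ plus a function of $v|_{I\setminus\{l\}}$. Compare with a translate of $s_n^\infty$ that agrees with $v$ on $I\setminus\{l\}$. Its letters on $I$ add up to $p_n$, and hence $Y_n(i,j)=\lambda(\sum_Iv-p_n)$.\qed

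\medskip

Taking norms, we recover the known trace bound $|y_n|\le2+|\lambda|$ on $\Sigma$ (the proof also works for $n=1$). Since both sides have finite range, the identity may be applied to any solution of $Hu=Eu$.

We shall also use the operator $Y_W=\Delta_q+(-1)^n\lambda R_W$ with a single window. Tile $\ZZ$ by the sets $W+kq$, so that $\ell^2(\ZZ)=\ell^2(\ZZ)\otimes\CC^q$. On the two eigenspaces of the reversal of $\CC^q$, the operator $Y_W$ acts as
\begin{equation}\label{model}
\Delta_1\pm|\lambda|\langle\delta_0,\cdot\rangle\delta_0 .
\end{equation}
The spectrum of \eqref{model} consists of $[-2,2]$ and the eigenvalue $\pm\tau$, with eigenvector $k\mapsto(\pm\omega)^{-|k|}$.

Define $\kappa_n(E)\ge0$ by $2\cosh\kappa_n=\max\{2,|y_n(E)|\}$.

\begin{lemma}\label{dich}
For $E\in\Sigma$, either $a\kappa_n\le C$ or $|\kappa_n-\kappa|\le Ce^{-\kappa a/2}$.
\end{lemma}

\noindent{\it Proof.} Assume $a\kappa_n\ge1$. By the Cayley--Hamilton theorem,
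$$
(\operatorname{sgn}y_n)^k\,\tr(M_{n-1}M_n^k)=Pe^{k\kappa_n}+Qe^{-k\kappa_n}
$$
for some $P,Q$. At $k=0$ and $k=a$ the left side is $y_{n-1}$ and $\pm y_{n+1}$, which are bounded. Hence $|P|\le Ce^{-a\kappa_n}$ and $|Q|\le C$. Identity \eqref{fricke} reads $PQ=1-\sinh^2\kappa/\sinh^2\kappa_n$. If $a\kappa_n$ exceeds a suitable constant, this forces first $\kappa_n\ge\kappa/2$ and then the second alternative.\qed

\medskip

Fix a large number $a_*\ge2$, depending only on $\lambda$; a few further largeness conditions appear in Section 4. Put $\cN=\{n:a_{n+1}\ge a_*\}$ and define the sets of \emph{defect energies} by
$$
A_n=\{E\in\Sigma:\kappa_n(E)>\kappa/2\}\quad(n\in\cN),\qquad A_n=\emptyset\quad(n\notin\cN).
$$
They do not depend on $\beta$. For $n\in\cN$, Lemma \ref{dich} gives
\begin{equation}\label{gap}
\kappa_n\le\kappa/4\ \text{ on }\Sigma\setminus A_n,\qquad
|\kappa_n-\kappa|\le Ce^{-\kappa a/2}\le\kappa/4\ \text{ on }A_n .
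\end{equation}
For all $n$ we have $a\kappa_n\le C$ on $\Sigma\setminus A_n$. For $E\in\Sigma$ let
$$
r(E)=\limsup_{n\to\infty}\frac{\sum_{i\le n}a_{i+1}\one_{A_i}(E)}{\log q_n},\qquad
r_0(E)=\limsup_{n\to\infty}\frac{\sum_{i\le n}\one_{A_i}(E)\log a_{i+1}}{\log q_n},
$$
and set $Z=Z_{\lambda,\theta}=\{E\in\Sigma:r(E)=\infty\}$.

\section{Growth of solutions and exceptional energies}

A solution of $Hu=Eu$ is normalized if $|u(0)|^2+|u(1)|^2=1$. We write $\|u\|_J$ for the $\ell^2$ norm over a set $J$, and $\|u\|_L$ when $J=[1,L]$. Two results of \cite{dkl} will be used. The first follows from Lemma 3.1 there, and the second is Theorem 3 together with Corollary 5.1 and the remark after it (numbering of the October 1999 version).

\begin{prop}[\cite{dkl}]\label{dkl}
{\rm(a)} For $E\in\Sigma$, normalized solutions obey $\|u\|_{q_n}\ge ce^{cn}$.

{\rm(b)} Let $\Sigma'$ be a Borel set and $0<\gamma_1\le\gamma_2$. Suppose that for each $E\in\Sigma'$ all normalized solutions obey $C_1(E)L^{\gamma_1}\le\|u\|_L\le C_2(E)L^{\gamma_2}$ for large $L$, with $C_1(E)>0$. Then the spectral measures of $H$, restricted to $\Sigma'$, are $\alpha$-continuous for $\alpha=2\gamma_1/(\gamma_1+\gamma_2)$.
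\end{prop}

The following estimate describes what happens between consecutive scales.

\begin{lemma}\label{scaling}
Let $E\in\Sigma$, $Hu=Eu$, $2q_n\le L\le2q_{n+1}$ and $K=L/q_n$.

{\rm(a)} $\|u\|_L\le CK^4e^{3K\kappa_n}\|u\|_{2q_n}$, where $C$ is absolute for $|\lambda|\le1$.

{\rm(b)} If $E\notin A_n$, then $\|u\|_L\ge cK^{1/6}\|u\|_{2q_n}$.
\end{lemma}

Before proving it we draw the consequence that we need.

\begin{prop}\label{power}
For every $\vartheta<1$ there is $c'=c'(\lambda,\vartheta)>0$ such that for every $t\geq 0$ the spectral measures, restricted to $\{r\le t,\ r_0\le\vartheta\}$, are $\alpha$-continuous with $\alpha=c'/(1+t)$.
\end{prop}

\noindent{\it Proof.} Let $u$ be normalized and $2q_n\le L\le2q_{n+1}$. In Lemma \ref{scaling} we have $K\le4a$. Iterating part (a) gives
$$
\log\|u\|_L\le C\Big(n+\log L+\sum_{i\le n}a_{i+1}\one_{A_i}(E)\Big)+O(1)\le C(1+t)\log L
$$
for large $L$. Using part (b) at the levels with $E\notin A_i$, and monotonicity in $L$ at the others, we get
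\begin{align*}
\log\|u\|_L&\ge\frac16\Big(\log L-\sum_{i\le n}\one_{A_i}(E)\log a_{i+1}\Big)-Cn-O(1)\\
&\ge\frac{1-\vartheta}7\log L-Cn
\end{align*}
for large $L$. By Proposition \ref{dkl}(a), also $\log\|u\|_L\ge cn-C$. A convex combination of the two lower bounds eliminates $n$ and gives an exponent $\gamma_1>0$ depending only on $\lambda$ and $\vartheta$. Apply Proposition \ref{dkl}(b).\qed

\medskip

\noindent{\it Proof of Lemma \ref{scaling}.} Put $y=y_n(E)$. By Proposition \ref{magic},
\begin{equation}\label{rec}
u(j+q)+u(j-q)=y\,u(j)-(-1)^n\lambda\sum_W(R_Wu)(j).
\end{equation}

(a) Solve \eqref{rec} along progressions of step $q$, starting from the data in $[1,2q]$ and treating the last term as a source. Over the range in question, the fundamental solutions (Chebyshev polynomials of the second kind) are bounded by $X=(K+2)e^{(K+1)\kappa_n}$. So every interval $J\subset[1,L+q]$ with at most $q$ sites satisfies
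$$
\|u\|_J\le X\Big(2\|u\|_{2q}+|\lambda|\sum_W\|u\|_W\Big),
$$
where $W$ runs over the singular windows meeting $(q,\max J-q]$. At most two singular windows meet $(q,L]$. Apply the inequality to the left one, then to the right one, and then to a general $J$. This gives $\|u\|_J\le CX^3\|u\|_{2q}$. Now cover $[1,L]$ by at most $K+1$ such intervals.

(b) We use a many-block form of Gordon's argument. Suppose that vectors $F_k$ obey $F_{k+1}+F_{k-1}=yF_k$ for $i<k\le i+2h$. Then $F_i=2T_k(y/2)F_{i+k}-F_{i+2k}$ for $1\le k\le h$, where $T_k$ is the Chebyshev polynomial of the first kind. The same holds with $i+1$ in place of $i$. Summing over $k$,
\begin{equation}\label{gordon}
h\big(\|F_i\|^2+\|F_{i+1}\|^2\big)\le20\cosh^2(h\kappa_n)\sum_{k=i}^{i+2h+1}\|F_k\|^2 .
\end{equation}

We may assume that $K$ is large. After replacing $L$ by $\lfloor L/4\rfloor$, we may also assume that at most one singular window meets $[1,L]$. Tile $\ZZ$ by intervals of $q$ sites so that this window, if there is one, is a tile. Let $F_0,\dots,F_m\in\CC^q$ be the restrictions of $u$ to the tiles contained in $[1,L]$; thus $m\ge K-3$. They obey the recursion above, except at possibly one index $k_0$, where there is an extra term of norm $|\lambda|\|F_{k_0}\|$. Applying \eqref{rec} on the tile of $F_0$ gives $\|u\|_{2q}\le C(\|F_0\|+\|F_1\|)$. Since $E\notin A_n$, we have $K\kappa_n\le C$.

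Let $h=\lfloor K^{1/3}\rfloor$. If no exceptional index lies in $(0,2h]$, then \eqref{gordon} with $i=0$ proves the claim. Otherwise, solving the recursion backwards gives
$$
\|F_0\|+\|F_1\|\le Ch\big(\|F_{k_0}\|+\|F_{k_0+1}\|\big).
$$
By \eqref{gordon} with $i=k_0$ and $\lfloor K/4\rfloor$ in place of $h$, the right side is at most $ChK^{-1/2}\|u\|_L\le CK^{-1/6}\|u\|_L$.\qed

\medskip

In the opposite direction, energies with many defect levels form a small set. We measure this with the Gram determinant of the solutions, which also sets the energy scale in \cite{jl,kkl}.

\begin{prop}\label{cover}
For $t>0$, $\dim_H\{E\in\Sigma:r(E)>t\}\le C/t$. In particular, $\dim_HZ=0$.
\end{prop}

\noindent{\it Proof.} For $x\in{\mathbb R}^2$, let $u_x$ be the solution for the potential $\lambda s_n$ on $[1,q_n]$ with $(u_x(1),u_x(0))=x$. Put
$$
G_n(x,x')=\sum_{j=1}^{q_n}u_x(j)u_{x'}(j),\qquad D_n=\sqrt{\det G_n}.
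$$
The first two sites alone show that $D_n\ge1$. Since $s_{n+1}$ begins with $s_n^a$, we have $G_{n+1}\ge\sum_{k<a}(M_n^k)^TG_nM_n^k$, and so $D_{n+1}\ge D_n$. If $\kappa_n>0$, write $G_n=(g_{ij})$ in an eigenbasis of $M_n$ of determinant one. The sum then has determinant $\Theta g_{11}g_{22}-a^2g_{12}^2$, where
$$
\Theta=\sum_{k<a}e^{2k\kappa_n}\sum_{k<a}e^{-2k\kappa_n}\ge\max\{a^2,e^{2(a-1)\kappa_n}\}.
$$
Thus $D_{n+1}\ge e^{(a-1)\kappa_n}D_n$ in all cases, and
\begin{equation}\label{Dlow}
\log D_{n+1}(E)\ge\frac\kappa4\sum_{2\le i\le n}a_{i+1}\one_{A_i}(E).
\end{equation}

Now drop the index $n+1$ from $M,G,D,y,q$. Differentiating the product $M$ in $E$ gives $\det(x,M^{-1}\partial_EM\,x')=-G(x,x')$. Let $e=(1,0)$, $f=M^{-1}e$ and $b=\det(e,Me)=\det(f,e)$. Then $b$ is a monic polynomial of degree $q-1$, and $b'=-G(f,e)$. Computing $y'=\tr M'$ in the basis $e,f$, and using $M^{-1}f=yf-e$, we find
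$$
by'-yb'=G(e,e)+G(f,f)\ge2|b|D .
$$
If $E\in\Sigma$ has distance $d>0$ from the zeros of $yb$, it follows that
$$
2D\le|y|\,|y'/y-b'/b|\le Cq/d .
$$
So every $E\in\Sigma$ lies within $Cq/D(E)$ of one of at most $2q$ points.

If $r(E)>t$, then $\sum_{i\le n}a_{i+1}\one_{A_i}(E)>t\log q_{n+1}$ for infinitely many $n$. Indeed, suppose that the reverse inequality holds for all large $n$. When $E\in A_n$, it gives $a_{n+1}\le t\log q_{n+1}$ and hence $\log q_{n+1}\sim\log q_n$. When $E\notin A_n$, the sum equals the previous one and is at most $t\log q_n$. Thus $r(E)\le t$.

By \eqref{Dlow}, each point of $\{r>t\}$ therefore belongs, for infinitely many $n$, to a fixed union of $2q_n$ intervals of length $Cq_n^{1-\kappa t/4}$. For $t\ge8/\kappa$ this bounds the dimension by $8/(\kappa t)$. For smaller $t$ that bound is trivial.\qed

\section{Spectral weight of defect energies}

Let $\mu$ be the spectral measure of $\delta_0$. Replacing $\beta$ by $\beta+\theta$ changes $\ell_n$ by at most one. Hence the estimates of this section and the next hold equally for the spectral measure of $\delta_1$, with the same $\pi_n$ and $\rho$. These two vectors together are cyclic for $H$.

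Choose an integer $m_*$ with $(\cosh(\kappa/2)/\cosh\kappa)^{2m_*}\le e^{-3\kappa}$, and put
$$
f_n=(y_n/\tau)^{2m_*a_{n+1}}\qquad(n\in\cN).
$$
If $a_*$ is large, then $ae^{-3\kappa a}\le1$ for $a\ge a_*$, and \eqref{gap} gives
\begin{equation}\label{f}
\tfrac12\le f_n\le2\ \text{ on }A_n,\qquad0\le f_n\le e^{-3\kappa a}\ \text{ on }\Sigma\setminus A_n .
\end{equation}

We shall exploit a positivity property. If $(-1)^n\lambda>0$, the entries of $Y_n$ are non-negative. Otherwise, conjugation by $u(j)\mapsto(-1)^ju(j)$ turns $Y_n$ into $(-1)^{q_n}(\Delta_{q_n}+|\lambda|\sum R_W)$ and fixes $\delta_0$. So, for even powers of operators $Y_n$ whose levels have the same parity, we may compute as if $(-1)^n\lambda=|\lambda|$.

\begin{lemma}\label{single}
For $n\in\cN$, both $\mu(A_n)$ and $\int f_n\,d\mu$ lie between $c\pi_n$ and $C\pi_n$.
\end{lemma}

\noindent{\it Proof.} Let $d$ be the least $|k|$ such that $kq$ lies in a singular window. If $|x_j|_\TT\le\eta_n$, then $t=j+kq$ satisfies \eqref{sing} for some $|k|\le2$. Therefore $|d-\ell_n/q|\le3$. In particular $d\le a+4$, and $\pi_n$ is comparable to $e^{-2\kappa d}$.

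Put $g(k)=\|\one_{A_n}(H)\delta_{kq}\|\le1$, and let $\kappa'=\kappa-Ce^{-\kappa a/2}$ be the lower bound for $\kappa_n$ on $A_n$ from \eqref{gap}. For $|k|<d$ we have $Y_n\delta_{kq}=\delta_{(k-1)q}+\delta_{(k+1)q}$, so
$$
2\cosh(\kappa')\,g(k)\le g(k-1)+g(k+1).
$$
The maximum principle gives $g(0)\le1/\cosh(\kappa'd)$. Thus $\mu(A_n)=g(0)^2\le C\pi_n$.

By positivity, deleting all windows except one that contains $\pm dq$ can only decrease $\langle\delta_0,Y_n^{2m}\delta_0\rangle$. At least half of the squared norm of a coordinate vector of $\CC^q$ lies in the even subspace. The eigenvector of \eqref{model} therefore yields
$$
\langle\delta_0,Y_n^{2m}\delta_0\rangle\ge c\,\omega^{-2d}\tau^{2m},
$$
that is, $\int f_n\,d\mu\ge c\pi_n$. Finally $\pi_n\ge e^{-2\kappa(a+1)}$, so for large $a_*$ the term $e^{-3\kappa a}$ in \eqref{f} is negligible. This gives the two remaining bounds.\qed

\medskip

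The next lemma says that distant scales are almost independent.

\begin{lemma}\label{decouple}
Let $F$ be a real polynomial in $E$ of degree at most $N$. Let $P$ be a real polynomial in finitely many $y_i$, of degree at most $m_i$ in $y_i$, and let $\delta\ge\sum m_i\eta_i$. If $|j\theta|_\TT>2\delta$ for $0<|j|\le2N+1$, then
$$
\int F^2P^2\,d\mu\le2\omega^2\int F^2\,d\mu\int P^2\,d\mu .
$$
If also $|2\beta+j\theta|_\TT>2\delta$ for $|j|\le2N+2$, then $\int F^2P^2\,d\mu=\int F^2\,d\mu\int P^2\,d\mu$.
\end{lemma}

\noindent{\it Proof.} Let $\varphi_j=x_j+\theta/2$. Then $v(j)=1$ exactly when $\varphi_j\in[-\theta/2,\theta/2)$ modulo one. If $j,j'$ are mirror images in a singular window of level $i$ starting at $t$, then $\varphi_j+\varphi_{j'}=2x_t+q_i\theta$, which is within $\eta_i$ of an integer by \eqref{sing}. So $Y_i(j,j')\ne0$ implies that $\varphi_{j'}$ is within $\eta_i$ of $\varphi_j$ or $-\varphi_j$. Hence $P(H)\delta_0=\Phi_++\Phi_-$, where $\Phi_\pm$ have disjoint supports contained in
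$$
X_\pm=\{j:|\varphi_j\mp\varphi_0|_\TT\le\delta\}.
$$
Distinct points of $X_+$ are more than $2N+1$ apart, so the vectors $F(H)\delta_j$, $j\in X_+$, are orthogonal. The same is true for $X_-$. The inequality thus follows once we show that
\begin{equation}\label{local}
\|F(H)\delta_j\|\le\omega\|F(H)\delta_0\|\qquad(j\in X_\pm).
\end{equation}

The left side depends only on the word $\tilde v(l)=v(j\pm l)$, $|l|\le N$. Now $\tilde v(l)$ is the indicator of a half-open arc with endpoints $\pm\theta/2$, evaluated at $\varphi_l+\epsilon$, where $|\epsilon|\le\delta$. So $\tilde v(l)=v(l)$ unless $|x_l|_\TT\le\delta$ or $|x_{l+1}|_\TT\le\delta$. At most one $t\in[-N,N+1]$ has $|x_t|_\TT\le\delta$. If there is none, the two norms in \eqref{local} are equal.

Suppose there is one. Since $|\theta|_\TT>2\delta$, each of $v,\tilde v$ takes two different values at $t-1$ and $t$. So on $[-N,N]$ either $\tilde v=v$, or $\tilde v$ arises from $v$ by exchanging these values. Moreover, $v(t+l)=v(t-1-l)$ for $1\le l\le2N$, because the corresponding $\varphi$'s are $x_t\pm(l+\frac12)\theta$ and $|l\theta|_\TT,|(l+1)\theta|_\TT>2\delta$. Changing $v$ outside $[-N,N]$, we may assume this symmetry for all $l\ge1$. Pairing the sites $t+l$ and $t-1-l$ then gives
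$$
H=H^+\otimes1+\langle\delta_0,\cdot\rangle\delta_0\otimes
\begin{bmatrix}\lambda v(t)&1\\1&\lambda v(t-1)\end{bmatrix}
$$
on $\ell^2(\{0,1,\dots\})\otimes\CC^2$, with a half-line operator $H^+$. The unit eigenvectors of this matrix have squared components $w=1/(1+\omega^2)$ and $1-w$. The exchange swaps the components and preserves the eigenvalues. So the spectral measure of the site $0$ has the form $w\nu_1+(1-w)\nu_2$ before the exchange and $(1-w)\nu_1+w\nu_2$ after it. As $(1-w)/w=\omega^2$, this proves \eqref{local}.

Under the additional hypothesis there is no such $t$, and the points of $X_+$ are more than $2N+1$ away from those of $X_-$. Every step above is then an equality, without the factor $2\omega^2$.\qed

\medskip

Fix a large even integer $h_*$, depending only on $\lambda$. By a \emph{class} we mean the intersection of $\cN$ with a residue class modulo $h_*$.

\begin{lemma}\label{corr}
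There is $\vartheta=\vartheta(\lambda)<1$ such that for every finite subset $I$ of a class and all integers $k_i\ge1$,
\begin{gather*}
\int\prod_{i\in I}f_i^{k_i}\,d\mu\ge\prod_{i\in I}\int f_i^{k_i}\,d\mu,\qquad
\int\prod_{i\in I}f_i\,d\mu\le\prod_{i\in I}C\pi_i,\\
\mu\Big(\bigcap_{i\in I}A_i\Big)\le\vartheta^{|I|}.
\end{gather*}
\end{lemma}

\noindent{\it Proof.} The first inequality holds because a diagonal entry of a product of non-negative matrices is at least the product of the diagonal entries.

For the second, let $n=\max I$ and apply Lemma \ref{decouple} with
$$
F=\prod_{i\in I,\ i<n}(y_i/\tau)^{m_*a_{i+1}},\qquad P=(y_n/\tau)^{m_*a_{n+1}} .
$$
We may take $N=4m_*q_{n-h_*+1}$ and $\delta=m_*/q_n$. Let $m=n-h_*/2$. For large $h_*$ we have $2N+1<q_m$ and $2\delta<1/(2q_m)<\eta_{m-1}$, so the hypothesis holds by \eqref{cf}. Use Lemma \ref{single} and induction on $|I|$.

For the third, we claim that
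$$
\|Y_n\phi\|^2\le(1+\omega^2)\|\phi\|^2
$$
if $\phi$ is supported on $q_{n-1}$ consecutive sites. Such a support meets at most one singular window and at most two tiles. So it suffices to consider \eqref{model} and a vector supported on two adjacent sites. The image has squared norm $\|\phi\|^2$ off these two sites. On them, the operator acts as a $2\times2$ matrix of norm at most $\omega$. This proves the claim.

The vector $\prod_{i\in I,\,i<n}Y_i\delta_0$ is supported in $|j|\le4q_{n-h_*}$. By induction, $\int\prod_Iy_i^2\,d\mu\le(1+\omega^2)^{|I|}$. On the other hand $\tau^2=(1+\omega^2)(1+\omega^{-2})$. For large $a_*$, \eqref{gap} therefore gives $y_i^2\ge(1+\omega^2)(1+\omega^{-2}/2)$ on $A_i$. Take $\vartheta=(1+\omega^{-2}/2)^{-1}$.\qed

\medskip

We finish this section with two probabilistic consequences. The first combines the Hoffmann-J\o rgensen stopping argument with a standard passage from moments to tails (cf.\ \cite{pms}). The second is a Chernoff bound as in \cite{ps}. Put
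$$
S_I=\sum_{i\in I}a_{i+1}\one_{A_i},\qquad S'_I=\sum_{i\in I}a_{i+1}\xi_i .
$$

\begin{lemma}\label{tails}
If $I$ is a finite subset of a class and $s\ge|I|$, then
$$
\mu(S_I>Cs)\le C\,\PP(S'_I>s),\qquad\PP(S'_I>Cs)\le C\mu(S_I>s).
$$
\end{lemma}

\noindent{\it Proof.} Let $I'=\{i\in I:a_{i+1}>s\}$. Lemmas \ref{single} and \ref{corr} give $\mu(A_i\cap A_j)\le C\pi_i\pi_j$ for $i\ne j$. By the union bound and the Cauchy--Schwarz inequality, both $\mu(\bigcup_{I'}A_i)$ and $\PP(\max_{I'}\xi_i=1)$ are comparable to $\min\{1,\sum_{I'}\pi_i\}$. These events imply $S_I>s$ and $S'_I>s$, respectively. So it is enough to treat the case $I'=\emptyset$.

Let $X=s+S_I$, $X'=s+S'_I$ and $\tilde X=s+\sum_Ia_{i+1}f_i$. By \eqref{f}, $X/2\le\tilde X\le2X$. If $J\subset I$ and the integers $k_i\ge1$, $i\in J$, have sum $k$, then \eqref{f} and Lemmas \ref{single} and \ref{corr} give
$$
c^k\prod_{i\in J}\pi_i\le\int\prod_{i\in J}f_i^{k_i}\,d\mu\le C^k\prod_{i\in J}\pi_i .
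$$
Expanding $k$-th powers, we conclude that the $L^k$ norms satisfy
$$
c\|X'\|_k\le\|X\|_k\le C\|X'\|_k\qquad(k=1,2,\dots).
$$
Let $z=e\|X'\|_k$. Then $\PP(S'_I>z)\le e^{-k}$, and all summands of $S'_I$ are at most $z$. Restarting the sum each time it exceeds $z$, and using independence, gives $\PP(S'_I>2jz)\le e^{-jk}$. Integration yields $\|X'\|_{2k}\le C\|X'\|_k$, and hence also $\|X\|_{2k}\le C\|X\|_k$.

Let $V,V'$ be $X,X'$ in either order, and let $k$ be the least positive integer with $\|V\|_k\ge4s$. If there is none, then $V'\le Cs$ almost surely and we are done. Otherwise the Paley--Zygmund inequality for $V^k$ shows that $V>2s$ has probability at least $C_0^{-k}$, with $C_0=C_0(\lambda)$. If $k=1$, we are done. If $k>1$, then $\|V'\|_{k-1}\le Cs$, so by Markov's inequality $V'>CC_0s$ has probability at most $C_0^{-(k-1)}$.\qed

\begin{lemma}\label{lln}
Suppose that $\mu(\bigcap_{i\in I}B_i)\le\vartheta^{|I|}$ for all finite $I$, and let $w_i\ge0$ be bounded. Then, $\mu$-almost everywhere, $\sum_{i\le n}w_i\one_{B_i}\le\vartheta\sum_{i\le n}w_i+o(n)$.
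\end{lemma}

\noindent{\it Proof.} With $t=n^{-1/2}$, expanding the product gives
$$
\int\prod_{i\le n}e^{tw_i\one_{B_i}}\,d\mu\le\prod_{i\le n}\big(1+\vartheta(e^{tw_i}-1)\big)\le\exp\Big(t\vartheta\sum_{i\le n}w_i+O(1)\Big).
$$
So an excess of $n^{3/4}$ has measure $O(e^{-n^{1/4}})$, which is summable.\qed

\section{The criterion for $\alpha$-continuity}

We now compare the function $r$ with the constant $\rho$.

\begin{prop}\label{law}
Let $\vartheta$ be as in Lemma \ref{corr}. There is $C_1=C_1(\lambda)$ such that:

{\rm(a)} $r\le C_1(1+\rho)$ $\mu$-almost everywhere;

{\rm(b)} $r_0\le\vartheta$ $\mu$-almost everywhere on $\{r<\infty\}$;

{\rm(c)} if $6\le t<\rho/C_1$, then $\mu(r\ge t/2)\ge c$;

{\rm(d)} if $2\beta\notin\theta\ZZ+\ZZ$, then $\mu(Z)\in\{0,1\}$.
\end{prop}

\noindent{\it Proof of Theorem \ref{main}.} The lower bound follows from (a), (b) and Proposition \ref{power}. If $12C_1<\rho<\infty$, take $t=\rho/(2C_1)$ in (c). By Proposition \ref{cover}, $\mu$ charges a set of dimension at most $C/\rho$, which gives the upper bound. For $\rho\le12C_1$ the upper bound is trivial. If $\rho=\infty$, letting $t\to\infty$ in (c) gives $\mu(Z)\ge c$, while $\dim_HZ=0$. The last assertion follows from (d), applied to $\delta_0$ and $\delta_1$.\qed

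\medskip

We shall use the Kochen--Stone lemma \cite{ks}: if $\sum_k\mu(B_k)=\infty$, then
$$
\mu(\limsup B_k)\ge\limsup_{m\to\infty}\frac{\big(\sum_{k\le m}\mu(B_k)\big)^2}{\sum_{k,l\le m}\mu(B_k\cap B_l)} .
$$

\noindent{\it Proof of Proposition \ref{law}.} Group the levels into blocks
$$
I_k=\{n:2^k\le\log q_n<2^{k+1}\},\qquad|I_k|\le6\cdot2^k .
$$
For a given class, let $S_k,S'_k$ be the sums $S_I,S'_I$ over its intersection with $I_k$.

(a) Let $\rho<\infty$ and $t=2\rho+6$. Almost surely $S'_k\le t2^k$ for large $k$. By independence, $\sum_k\PP(S'_k>t2^k)<\infty$. Lemma \ref{tails} and the Borel--Cantelli lemma show that $S_k\le Ct2^k$ for large $k$, $\mu$-almost everywhere. Sum over $k$ and over the classes.

(b) Fix $b\ge3$. Apply Lemma \ref{lln} in each class, with $w_i=\log a_{i+1}$ if $a_{i+1}\le b$ and $w_i=0$ otherwise. Since $\sum_{i\le n}w_i\le\log q_n+\log b$, these levels contribute at most $\vartheta$ to $r_0$. The others contribute at most $r\cdot(\log b)/b$. Let $b\to\infty$.

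For (c) and (d) we approximate indicator functions by polynomials. For $i\in\cN$, let $\chi_i$ be the Bernstein polynomial of degree $i^2$ on $[-2-|\lambda|,2+|\lambda|]$ of the indicator of $\{|y|>2\cosh(\kappa/2)\}$. By \eqref{gap}, $y_i(\Sigma)$ stays a fixed distance from the jumps. Hence on $\Sigma$ we have $0\le\chi_i(y_i)\le1$ and $|\chi_i(y_i)-\one_{A_i}|\le Ci^{-2}$. Let $B\subset\Sigma$ be a Boolean combination of the $A_i$, $i\in I$, with $I\subset\cN$ finite. Then $\one_B$ is a multi-affine function of the $\one_{A_i}$, mapping the unit cube to $[0,1]$. Substituting $\chi_i(y_i)$ gives a polynomial $P_B$, of degree at most $i^2$ in $y_i$, with
\begin{equation}\label{approx}
0\le P_B\le1,\qquad|P_B-\one_B|\le C\sum_{i\in I}i^{-2}\qquad\text{on }\Sigma .
\end{equation}

(c) Let $C$ be the constant of Lemma \ref{tails}. If $\sum_k\PP(S'_k>Ct2^k)$ converged for every class, we would have $\rho\le3a_*+2h_*Ct\le C_1t$ for a suitable $C_1$. So it diverges for some class, and the sets $B_k=\{S_k>t2^k\}$ satisfy $\sum_k\mu(B_k)=\infty$. Let $e_k$ be the error bound in \eqref{approx} for $B_k$, so that $\sum_ke_k<\infty$. Put $P_k=P_{B_k}+e_k$; then $\one_{B_k}\le P_k\le\one_{B_k}+2e_k$ on $\Sigma$.

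Discard the empty blocks. Suppose that $k<l$ and that at least three blocks lie between $I_k$ and $I_l$. Put $n=\max I_k$ and $n'=\min I_l$, and take $m$ in the second intermediate block. Then $q_m\ge q_n^2$ and $q_{n'}\ge q_m^2$. We apply Lemma \ref{decouple} to $F=P_k$ and $P=P_l$, with $N=4n^2q_n$ and $\delta=Cn'^2/q_{n'}$. For large $k$ we have $2N+1<q_m$ and $2\delta<1/(2q_m)$, so its hypothesis holds by \eqref{cf}. Therefore
$$
\mu(B_k\cap B_l)\le C\big(\mu(B_k)+e_k^2\big)\big(\mu(B_l)+e_l^2\big).
$$
For each $k$ there are at most seven closer blocks $I_l$, and for these we use $\mu(B_k\cap B_l)\le\mu(B_k)$. The Kochen--Stone lemma gives $\mu(\limsup B_k)\ge c$, with $c$ independent of $t$. On this set $r\ge t/2$.

(d) For each $n$, the set $Z$ belongs to the $\sigma$-algebra generated by the $A_i$ with $i\ge n$. By \eqref{approx} there are polynomials $P_n$ in these $y_i$, of degree at most $i^2$ in $y_i$, such that $P_n\to\one_Z$ in $L^2(\mu)$. Note that $\sum_{i\ge n}i^2\eta_i\to0$. So for a fixed real polynomial $F$, both hypotheses of Lemma \ref{decouple} hold when $n$ is large. Hence $\int_ZF^2\,d\mu=\mu(Z)\int F^2\,d\mu$. Letting $F\to\one_Z$ in $L^2(\mu)$ gives $\mu(Z)=\mu(Z)^2$.\qed

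\section{Dependence on the phase}

It remains to evaluate $\rho$ in the cases described in the introduction.

\medskip

\noindent{\it Proof of Corollary \ref{allphases}.} For $\beta=0$ all $\pi_n$ equal one. So the largest value of $\rho$ occurs at $\beta=0$ and equals $\limsup\sum_{i\le n}a_{i+1}/\log q_n$. Since
$$
\frac n3\le\log q_n\le n\log\Big(1+\frac1n\sum_{i\le n}a_i\Big),
$$
this value is finite exactly when $\theta$ has bounded density.

Suppose that it is infinite. For an integer $t$, consider the phases for which there are $t\le m\le n$ with $\sum_{i=m}^na_{i+1}\ge t\log q_n$ and $\ell_i\le q_i$ for $m\le i\le n$. This set contains a neighborhood of each point $j\theta$, so its interior $U_t$ is dense. For $\beta\in U_t$, the sum $\sum_{i=m}^na_{i+1}\xi_i$ has mean at least $\omega^{-2}$ times its maximum. It therefore exceeds $ct\log q_n$ with probability at least $c$. Hence $\rho=\infty$ on $\bigcap_tU_t$. Now remove the countably many phases with $2\beta\in\theta\ZZ+\ZZ$.\qed

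\medskip

\noindent{\it Proof of Theorem \ref{ae}.} We first show that for finite sets $I$ of levels,
\begin{equation}\label{avg}
\int_0^1\prod_{i\in I}\pi_i\,d\beta\le\prod_{i\in I}\frac C{a_{i+1}} .
\end{equation}
Let $J_{n,j}=\{\beta:|\beta+j\theta|_\TT\le\eta_n\}$, so that $\pi_n\le\sum_je^{-2\kappa|j|/q_n}\one_{J_{n,j}}$. For $q_n$ consecutive values of $j$, the centers of these arcs are $\eta_{n-1}$-separated. So an arc $J$ with $|J|\ge\eta_{n-1}$ meets at most $Cq_n|J|$ of them, and
$$
\sum_{j:\ J_{n,j}\cap J\ne\emptyset}e^{-2\kappa|j|/q_n}|J_{n,j}|\le Cq_n\eta_n|J|\le\frac{C|J|}{a_{n+1}} .
$$
This applies to the whole circle and to all arcs $J_{i,j}$ with $i<n$. Summing from the highest level downwards proves \eqref{avg}.

Assume \eqref{series}. Choose $\beta$ uniformly, and then choose the $\xi_i$. By \eqref{avg}, almost surely $\xi_n=0$ for all but finitely many $n$ with $a_{n+1}>K\log q_n$. Let $T_k$ be the sum of $a_{i+1}\xi_i$ over the other levels in $I_k$. Put $t=\log k/(K2^{k+1})$, with $k$ large. For the coefficients $a$ occurring in $T_k$ we have $e^{ta}\le k$, and
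$$
(e^{ta}-1)/a\le2t(1+\log a).
$$
This is clear if $ta\le1$. Otherwise the left side is at most $kt$, while $\log a\ge\log(1/t)\ge k/2$. The numbers $1+\log a$ over these levels add up to at most $C2^k$. By \eqref{avg},
$$
{\mathbb E}\,e^{tT_k}\le\prod\big(1+C(e^{ta}-1)/a\big)\le e^{Ct2^k}.
$$
So $T_k>(C+4K)2^k$ has probability at most $k^{-2}$. Hence $\rho\le2(C+4K)$ for almost every $\beta$, and Theorem \ref{main} applies.

Assume instead that the series diverges for a given $K$, and let $\cN_K$ be its index set. The set $\Omega_n=\{\beta:\ell_n\le q_n\}$ has measure at least $q_n\eta_n\ge1/(4a_{n+1})$. By \eqref{avg}, $|\Omega_n\cap\Omega_m|\le C|\Omega_n||\Omega_m|$ for $n\ne m$. The Kochen--Stone lemma shows that
$$
\Big\{\beta:\liminf_{n\in\cN_K}\ell_n/q_n<\infty\Big\}
$$
has positive measure. This set is invariant under rotation by $\theta$, so it has full measure. For such $\beta$, almost surely $\xi_n=1$ for infinitely many $n\in\cN_K$, and thus $\rho\ge K$. If this holds for every $K$, then $\rho=\infty$ for almost every $\beta$, and Theorem \ref{main} applies again.

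Finally, $|\{\theta:a_{n+1}=k\}|\le2k^{-2}$ \cite{kh} and $\log q_n\ge n/3$. So for $K=1$ and $n\ge2$, the $n$-th term of \eqref{series} has $\theta$-integral $O(n^{-2})$.\qed

\medskip

\noindent{\it Proof of Corollary \ref{everytheta}.} Let $b_i=\lfloor a_{i+1}/2\rfloor$ and $\beta=\sum_{i\ge2}b_i(q_i\theta-p_i)$ modulo one. We have $a_{i+1}q_i=q_{i+1}-q_{i-1}$ and $a_{i+1}\eta_i=\eta_{i-1}-\eta_{i+1}$. Hence $\beta$ is within $\eta_n$ of $(j_n+b_nq_n)\theta$ on the circle, for some $0\le j_n\le q_n$.

If $|\beta+j\theta|_\TT\le\eta_n$, then $j'=j+j_n+b_nq_n$ satisfies $|j'\theta-p|\le2\eta_n$ for an integer $p$. Write $(j',p)=x(q_n,p_n)+z(q_{n+1},p_{n+1})$ with $x,z\in\ZZ$. Then $|x\eta_n-z\eta_{n+1}|\le2\eta_n$. If $z=0$, this gives $|j'|\le2q_n$. If $z\ne0$, it gives $|j'|\ge q_{n+1}-q_n$. In both cases $|j|\ge(a_{n+1}/2-3)q_n$.

Thus $\pi_n\le Ce^{-\kappa a_{n+1}}$, and the variables $a_{n+1}\xi_n$ have second moments bounded by $C$. The strong law of large numbers gives $\rho\le C$.\qed

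\medskip

\noindent{\it Example.} Let $\lambda>0$ and $\beta=0$, and let $a_{n+1}=n^2$ for even $n\ge2$, all other coefficients being $1$. Then $\rho=\infty$, so $H$ has a zero-dimensional part. For even $n$, the window $W=[-q_n,-1]$ is singular. By \eqref{model}, the vector $\psi=\delta_{-1}-\omega\delta_0$ is orthogonal to all eigenvectors of $Y_W$ with eigenvalue $\pm\tau$. For large even $n$ and $m=a_{n+1}/2$, no other window is reached in $m$ steps, so
$$
\|Y_n^m\psi\|=\|Y_W^m\psi\|\le2^m\|\psi\| .
$$
The spectral measure of $\psi$ therefore gives $A_n$ mass at most $\|\psi\|^2\cosh(\kappa/2)^{-2m}$. These masses are summable, so this measure is carried by $\{r=r_0=0\}$. By Proposition \ref{power}, it is $\alpha$-continuous for some $\alpha>0$.

\section{Weak coupling}

\noindent{\it Proof of Theorem \ref{weak}.} Here $|\lambda|\le1/2$, and $c,C$ are absolute constants. Fix a small $\epsilon>0$. We choose successively $\zeta$, $g$, $h$, $b$, and finally a bound on $|\lambda|$, all independent of $\beta$.

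Let $\nu$ be the spectral measure of $\Delta_1$ and $\delta_0$, that is, the arcsine law on $[-2,2]$. Choose $\zeta\in(0,1)$ and a real polynomial $g$ with $g^2\ge1$ on $\{2-\zeta\le|y|\le3\}$ and $\int g^2\,d\nu<\epsilon/2$. If $\phi$ is supported on $q_n$ consecutive sites, then $\|g(\Delta_{q_n})\phi\|^2=\|\phi\|^2\int g^2\,d\nu$. By Proposition \ref{magic}, for small $\lambda$ and all $n$ it follows that $\|g(Y_n)\phi\|^2\le\epsilon\|\phi\|^2$.

For a large even $h$ and $k\ge1$ put
$$
Q_k=q_{kh},\qquad K_k=Q_{k+1}/Q_k\ge2^{h/2},\qquad B_k=\{E\in\Sigma:|y_{kh}(E)|>2-\zeta\}.
$$
A product of distinct factors $g(Y_{lh})$ with $l<k$, applied to $\delta_0$, is supported on at most $Q_k$ consecutive sites. By induction,
\begin{equation}\label{bad}
\mu\Big(\bigcap_{k\in I}B_k\Big)\le\epsilon^{|I|}
\end{equation}
for finite $I$, and likewise for the spectral measure of $\delta_1$.

For $E\in\Sigma$ and a normalized solution $u$, let $t_k=\log(\|u\|_{2Q_{k+1}}^2/\|u\|_{2Q_k}^2)\ge0$. The trace bound gives $\kappa_n\le\sqrt{|\lambda|}$. Call $k$ short if $K_k\le b$, and long otherwise.

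Let $k$ be short, $q=Q_k$ and $F_j=u|_{(jq,(j+1)q]}$. By \eqref{rec},
$$
\|F_{j+1}+F_{j-1}-y_{kh}F_j\|\le|\lambda|\big(\|F_{j-1}\|+\|F_j\|+\|F_{j+1}\|\big).
$$
So for $j\le2b+1$, the vector $F_j$ differs by at most $C(b)|\lambda|\|u\|_{2q}$ from the solution of the unperturbed recursion with the same $F_0,F_1$. For small $\lambda$, that solution has norm at most $C(j+1)\|u\|_{2q}$, and at most $C\zeta^{-1/2}\|u\|_{2q}$ if $E\notin B_k$. It also obeys \eqref{gordon}. Hence
$$
cK_k\le e^{t_k}\le C\zeta^{-1}K_k^{1+2\cdot\one_{B_k}(E)} .
$$
If $h$ is large, this gives
\begin{equation}\label{short}
|t_k-\log K_k|\le\big(\epsilon+2\cdot\one_{B_k}(E)\big)\log K_k\qquad(k\text{ short}).
\end{equation}

Let $\sigma_k=\sum_{kh\le i<(k+1)h}a_{i+1}$. By bounded density, $\sum_{k<m}\sigma_k\le C_\theta\log Q_m$. Also $\log K_k\le h\log(1+\sigma_k/h)$. It follows that $\log Q_{m+1}/\log Q_m\to1$. It also follows that, for large $b$, every long $k$ has $\log K_k\le\epsilon\sigma_k/C_\theta$. Lemma \ref{scaling}(a) gives $t_k\le C(\log K_k+\sqrt{|\lambda|}\,\sigma_k)$. Thus for small $\lambda$,
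\begin{equation}\label{long}
\sum_{k<m,\ k\text{ long}}|t_k-\log K_k|\le C\epsilon\log Q_m .
\end{equation}

By \eqref{bad}, Lemma \ref{lln} applies to the sets $B_k$, with weight $\log K_k$ for short $k$ and zero for long $k$. Together with \eqref{short} and \eqref{long}, it shows that for spectrally almost every $E$, all normalized solutions satisfy
$$
\big|\log\|u\|_{2Q_m}^2-\log Q_m\big|\le C\epsilon\log Q_m
$$
for large $m$. Since $\log Q_{m+1}/\log Q_m\to1$, we obtain $L^{1/2-C\epsilon}\le\|u\|_L\le L^{1/2+C\epsilon}$ for all large $L$. Proposition \ref{dkl}(b) gives $\alpha_*\ge1-C\epsilon$.\qed

\end{document}
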